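\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ho}{\mathcal{H}_{\ell,0}}
\newcommand{\En}{\mathcal{E}_{\ell,n}}
\newcommand{\fy}{\varphi}
\newcommand{\ti}{\widetilde}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Soliton resolution by a Morawetz estimate]{Stable soliton resolution for exterior wave maps by a Morawetz estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kenig, Lawrie, Liu and Schlag that every finite energy $\ell$-equivariant wave map from the exterior of a ball in $\R^3$ to $\Sp^3$, with a Dirichlet condition, scatters to the harmonic map of the same degree. We use the stable manifold of the static equation to rewrite the nonlinear problem as a first order system of Dirac type. One explicit multiplier then gives integrated local energy decay for data of any size, and scattering follows by duality. All equivariance classes and all degrees are treated at once. The proof uses no concentration compactness, channels of energy, Strichartz estimates or spectral theory.
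\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long time behavior of $\ell$-equivariant wave maps from $\R\times(\R^3\setminus B(0,1))$ to $\Sp^3$ which send the boundary to the north pole. Fix an integer $\ell\ge1$ and put $\kappa:=\ell(\ell+1)$. The angle $\psi$ between such a map and the north pole solves
\begin{equation}\label{eq:wm}
\begin{aligned}
&\psi_{tt}-\psi_{rr}-\frac2r\psi_r+\frac{\kappa}{2r^2}\sin(2\psi)=0,\qquad r\ge1,\\
&\psi(t,1)=0,\qquad \vec\psi(0)=(\psi_0,\psi_1),
\end{aligned}
\end{equation}
where $\vec\psi:=(\psi,\psi_t)$. The flow conserves the energy
\[
\E(\vec\psi)=\frac12\int_1^\infty\Big(\psi_t^2+\psi_r^2+\frac{\kappa\sin^2\psi}{r^2}\Big)r^2\,dr .
\]
Finite energy forces $\psi$ to converge to a multiple $n\pi$ of $\pi$ as $r\to\infty$. Replacing $\psi$ by $-\psi$ if necessary, we take $n\ge0$, and we define the class of data of degree $n$ by
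\[
\En:=\{(\psi_0,\psi_1)\mid \E(\psi_0,\psi_1)<\infty,\ \psi_0(1)=0,\ \psi_0(\infty)=n\pi\}.
\]
This class contains exactly one stationary solution $(Q_{\ell,n},0)$, the harmonic map of degree $n$. Perturbations of it are measured in the energy space $\Ho$, the completion of $C_c^\infty(1,\infty)^2$ in the norm
\[
\|(\fy_0,\fy_1)\|_{\Ho}^2:=\int_1^\infty\big((\p_r\fy_0)^2+\fy_1^2\big)\,r^2\,dr .
\]

The model goes back to \cite{BSSS}. Bizo\'n, Chmaj and Maliborski \cite{BCM} conjectured, on numerical evidence, that every solution relaxes to the harmonic map of its degree. Lawrie and Schlag \cite{LS} proved this for $\ell=1$ and $n=0$, and Kenig, Lawrie and Schlag \cite{KLS} for $\ell=1$ and all $n$. The general case is due to Kenig, Lawrie, Liu and Schlag \cite{KLLS}. Our purpose is to give an elementary proof of their theorem.

\begin{thm}\label{thm:main}
Let $\ell\ge1$ and $n\ge0$. For any data in $\En$, the problem \eqref{eq:wm} has a unique global solution with $\vec\psi-(Q_{\ell,n},0)\in C(\R;\Ho)$. If the data are smooth, then so is the solution. In all cases the solution scatters to $(Q_{\ell,n},0)$.
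\end{thm}

Scattering means that there are solutions $\vec\fy_L^{\,\pm}\in C(\R;\Ho)$ of
\begin{equation}\label{eq:lin}
\fy_{tt}-\fy_{rr}-\frac2r\fy_r+\frac{\kappa}{r^2}\fy=0,\qquad \fy(t,1)=0,
\end{equation}
for which
\begin{equation}\label{eq:scat}
\big\|\vec\psi(t)-(Q_{\ell,n},0)-\vec\fy_L^{\,\pm}(t)\big\|_{\Ho}\to0\qquad\text{as }t\to\pm\infty .
\end{equation}
As usual for a mixed problem, smooth data are understood to be compatible with the boundary condition: the derivatives $\p_t^j\psi(0,1)$, computed from the data and the equation, vanish for all $j\ge0$. No smooth solution can exist otherwise.

We deduce scattering from a global space-time bound, which appears to be new.

\begin{thm}\label{thm:iled}
Let $\psi$ be the solution with data in $\En$, let $\fy:=\psi-Q_{\ell,n}$, and let $E$ be larger than both $\E(\vec\psi)$ and $\E(Q_{\ell,n},0)$. Then
\[
\int_\R\int_1^\infty\Big(\fy_t^2+\fy_r^2+\frac{\fy^2}{r^2}\Big)\,dr\,dt\le C(\ell,E).
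\]
\end{thm}

The proofs in \cite{LS,KLS,KLLS} follow the concentration compactness and rigidity scheme of Kenig and Merle \cite{KM}. In \cite{LS} rigidity comes from a virial identity, and the authors explain why their analysis does not extend to $n\ge1$. In \cite{KLS,KLLS} it comes from the channels of energy of Duyckaerts, Kenig and Merle \cite{DKM}. For general $\ell$ this requires the exterior energy estimates of \cite{KLLS2} in dimension $2\ell+3$, followed by an induction over $\ell+1$ projection coefficients. Channels of energy also underlie the related results of Rodriguez \cite{Rod} on a wormhole and of Duyckaerts and Yang \cite{DY} outside a ball. Jeong's recent work on the Skyrme model \cite{Jeong} dispenses with the profile decomposition, but keeps the compactness and rigidity steps and the channels.

Our argument is direct. The harmonic map solves a first order equation $rQ'=p(Q-n\pi)$, where the graph of $p$ is the stable manifold of a damped pendulum. For an arbitrary solution $\psi$, the functions
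\[
v=r\psi_t,\qquad w=r\psi_r-p(\psi-n\pi)
\]
satisfy exactly the system $v_t=w_r+mw$, $w_t=v_r-mv$. The coefficient $m$ depends on $\psi$, but energy conservation gives $m=-\ell/r+O(r^{-2})$, and this is all that we need to know about it. If $m$ were bounded by an integrable function of $r$, however large, then $\int avw\,dr$ would be monotone in time for a suitable bounded weight $a$. We remove the non-integrable tail $-\ell/r$ by subtracting $\frac{\ell r}{r+R}(\psi-Q)$ from $w$. This creates a potential term. Its main part is repulsive, and the remainder is absorbed by Hardy's inequality when $R$ is large.

Several ingredients have a history. The multiplier method is that of Morawetz \cite{Mor}, and the pendulum analogy is in \cite{BSSS,BCM}. The function $w$ is an analogue of the Bogomol'nyi variable \cite{Bog} of two-dimensional wave maps. Morawetz and virial estimates for a factorized linearized equation were used near harmonic maps by Rodnianski and Sterbenz \cite{RS} and by Rapha\"el and Rodnianski \cite{RR}, and near kinks by Kowalczyk, Martel, Mu\~noz and Van Den Bosch \cite{KMMV}. A nonlinear Bogomol'nyi variable serves as the unknown in the work of Kim, Kwon and Oh \cite{KKO}. Those results concern solutions close to a soliton, whereas here nothing is small. Absorbing a large integrable coefficient into an exponential weight is a familiar device in one dimension. The passage from local decay to scattering is Kato's smoothing argument \cite{Kato}.

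Section~\ref{sec:pre} constructs $p$ and derives the first order system. Section~\ref{sec:mor} proves the Morawetz estimate, and Section~\ref{sec:scat} completes the proofs of both theorems. Beyond Hardy's inequality and basic existence theory, the only result that we quote is the stable manifold theorem in the plane.

\section{Preliminaries}\label{sec:pre}

From now on $\ell$ and $n$ are fixed and all functions are real. An integral without limits is taken over $(1,\infty)$ with respect to $dr$, and $\|\cdot\|_2$ is the corresponding $L^2$ norm.

\subsection{Exterior harmonic maps}

\begin{lemma}\label{lem:p}
There is a smooth odd function $p:\R\to\R$, negative on $(0,\infty)$ and with bounded derivative, such that for all $x\in\R$
\begin{equation}\label{eq:p}
p(x)\big(1+p'(x)\big)=\frac\kappa2\sin(2x),\qquad |1+p'(x)+\ell|\le C_\ell\,x^2 .
\end{equation}
\end{lemma}

\begin{proof}
The system $\dot x=\xi$, $\dot\xi=-\xi+\frac\kappa2\sin(2x)$ has a saddle at the origin, with eigenvalues $\ell$ and $-\ell-1$. The stable manifold theorem \cite[Chapter~9]{Teschl} states that the local stable set of a saddle of a smooth planar vector field is a smooth curve tangent to the stable eigenvector. Here it is therefore a graph $\xi=p(x)$ with $p(0)=0$ and $p'(0)=-\ell-1$. The symmetry $(x,\xi)\mapsto(-x,-\xi)$ makes $p$ odd, and the invariance of the graph is the identity in \eqref{eq:p}.

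Continue $p$ as a negative solution of $p'=-1+\kappa\sin(2x)/(2p)$ to a maximal interval $(0,x_*)$. Integrating the identity in \eqref{eq:p} gives
\[
p(x)^2=\kappa\sin^2x+2\int_0^x|p(x')|\,dx',\qquad 0<x<x_* .
\]
The first term on the right shows that $|1+p'|\le\sqrt\kappa$. The second shows that $p$ stays away from zero as $x\to x_*$. Hence $x_*=\infty$, and we extend $p$ to $\R$ as an odd function. The function $1+p'+\ell$ is smooth, even, bounded and zero at the origin, which gives the inequality in \eqref{eq:p}.
\end{proof}

Define $Q$ on $[1,\infty)$ by
\begin{equation}\label{eq:Q}
rQ'=p(Q-n\pi),\qquad Q(1)=0 .
\end{equation}
Since $xp(x)<0$ for $x\ne0$, the solution is global and tends to $n\pi$. Since $p'(0)<-1$, we have $|Q-n\pi|+r|Q'|=O(r^{-1})$, so $(Q,0)\in\En$. By \eqref{eq:p},
\[
r^2Q''+2rQ'=(r\p_r)^2Q+r\p_rQ=\frac\kappa2\sin(2Q).
\]
Thus $Q$ is the harmonic map $Q_{\ell,n}$. Its uniqueness is known \cite{BSSS,BCM}, and we recover it in Remark~\ref{rem:unique}.

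\subsection{Reduction to a wave equation on the half-line}

Let $\HH$ be the space of pairs $(u_0,u_1)$ with $u_0(1)=0$ and
\[
\|(u_0,u_1)\|_\HH^2:=\|\p_ru_0\|_2^2+\|u_1\|_2^2<\infty .
\]
The space $C_c^\infty(1,\infty)^2$ is dense in $\HH$. The identity $(r\fy)_r^2=r^2\fy_r^2+(r\fy^2)_r$ shows that multiplication by $r$ is an isometry from $\Ho$ onto $\HH$. Recall Hardy's inequalities
\[
\|u/r\|_2\le2\|u_r\|_2\quad\text{if }u(1)=0,\qquad \|\fy\|_2\le2\|r\fy_r\|_2\quad\text{if }\fy(\infty)=0 .
\]
They imply that $\En=(Q,0)+\Ho$ and that $\E$ is continuous on this affine space.

In terms of $u:=r(\psi-Q)$, the problem \eqref{eq:wm} reads
\begin{equation}\label{eq:u}
u_{tt}-u_{rr}=-\frac{\kappa}{2r}\Big(\sin\Big(2Q+\frac{2u}r\Big)-\sin(2Q)\Big),\qquad u(t,1)=0 .
\end{equation}
In terms of $\zeta:=r\fy$, the linear problem \eqref{eq:lin} reads
\begin{equation}\label{eq:zeta}
\zeta_{tt}-\zeta_{rr}=-\frac{\kappa}{r^2}\zeta,\qquad \zeta(t,1)=0 .
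\end{equation}
The energy of \eqref{eq:zeta} is $\|\vec\zeta\|_L^2:=\|\vec\zeta\|_\HH^2+\kappa\|\zeta/r\|_2^2$. It defines an equivalent Hilbert norm on $\HH$, whose inner product we denote by $\langle\cdot,\cdot\rangle_L$.

We call a solution of either equation \emph{regular} if it is smooth and vanishes for $r\ge r_0+|t|$, for some $r_0$. The next lemma is standard.

\begin{lemma}\label{lem:cauchy}
For any data in $\HH$, each of \eqref{eq:u} and \eqref{eq:zeta} has a unique solution in $C(\R;\HH)$, in the sense of Duhamel's formula. Smooth compatible data give smooth solutions. Every solution is a limit of regular solutions in $C([-T,T];\HH)$, for all $T$. The energies $\E(\vec\psi)$ and $\|\vec\zeta\|_L^2$ are conserved.
\end{lemma}

\begin{proof}
Both equations have the form $u_{tt}-u_{rr}=N(r,u)$, where $N$ is smooth, $N(r,0)=0$ and $|\p_uN|\le\kappa/r^2$. By Hardy's inequality, $\vec u\mapsto(0,N(r,u))$ is globally Lipschitz on $\HH$. The free Dirichlet evolution is given by odd reflection across $r=1$ and d'Alembert's formula, and it preserves the norm of $\HH$. Picard iteration and Gronwall's inequality now give global existence, uniqueness, continuous dependence on the data and finite speed of propagation. Applied in backward light cones, Gronwall's inequality also gives uniqueness among all smooth solutions.

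Let the data be smooth and compatible. The solution $u$ is continuous. Suppose that $u\in C^k$ for some $k\ge0$. Extend the data smoothly to $\R$, and extend $N(r,u)$ to a $C^k$ function on $\R^2$. Let $\ti u$ solve the linear wave equation on the whole line with these data and this source. By d'Alembert's formula $\ti u\in C^{k+1}$, and
\[
u(t,r)=\ti u(t,r)-g_+(t-r+1)-g_-(t+r-1),\qquad g_\pm(t):=\ti u(t,1)\mathbf 1_{\{\pm t>0\}} .
\]
In particular $\ti u=u$ for $r\ge1+|t|$, so compatibility gives $\p_t^j\ti u(0,1)=0$ for $j\le k+1$. Hence $g_\pm\in C^{k+1}$ and $u\in C^{k+1}$. By induction $u$ is smooth.

Data in $C_c^\infty(1,\infty)^2$ are compatible, so they give regular solutions, and they are dense in $\HH$. Conservation of energy holds for regular solutions by differentiation, and it passes to the limit.
\end{proof}

Let $E$ be as in Theorem~\ref{thm:iled}, and put $\psi_\theta:=Q+\theta(\psi-Q)$ for $0\le\theta\le1$. Conservation of energy gives $\|r\p_r\psi_\theta(t)\|_2^2\le2E$. Integrating $\p_r\psi_\theta$ from $r$ to $\infty$ and using the Cauchy--Schwarz inequality, we obtain the first of the two bounds
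\begin{equation}\label{eq:apriori}
|\psi_\theta(t,r)-n\pi|^2\le\frac{2E}{r},\qquad \|\vec u(t)\|_\HH^2\le8E .
\end{equation}
The second follows from the isometry above and the triangle inequality.

\subsection{Reduction to a first order system}

\begin{lemma}\label{lem:dirac}
Let $u=r(\psi-Q)$ be a regular solution of \eqref{eq:u}, and put $K:=\max(1,2C_\ell E)$. There are smooth functions $m(t,r)$ and $\ti m(t,r)$ with
\begin{equation}\label{eq:m}
\Big|m+\frac\ell r\Big|\le\frac K{r^2},\qquad \Big|\ti m+\frac\ell r\Big|\le\frac K{r^2},
\end{equation}
such that $v:=u_t$ and $w:=u_r-\ti mu$ satisfy
\begin{equation}\label{eq:dirac}
v_t=w_r+mw,\qquad w_t=v_r-mv .
\end{equation}
The same holds for regular solutions of \eqref{eq:zeta}, with $m=\ti m=-\ell/r$ and $K=1$.
\end{lemma}

\begin{proof}
Set
\[
m:=\frac{1+p'(\psi-n\pi)}{r},\qquad \ti m:=\int_0^1\frac{1+p'(\psi_\theta-n\pi)}{r}\,d\theta .
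\]
Then \eqref{eq:m} follows from \eqref{eq:p} and \eqref{eq:apriori}. We have
\[
\ti mu=\psi-Q+p(\psi-n\pi)-p(Q-n\pi),\qquad u_r=\psi-Q+r\psi_r-rQ' .
\]
Hence, by \eqref{eq:Q},
\[
v=r\psi_t,\qquad w=r\psi_r-p(\psi-n\pi).
\]
With $p$ and $p'$ evaluated at $\psi-n\pi$, we compute
\begin{align*}
w_t&=r\psi_{tr}-p'\psi_t=v_r-(1+p')\psi_t=v_r-mv,\\
w_r+mw&=r\psi_{rr}+(1-p')\psi_r+(1+p')\Big(\psi_r-\frac pr\Big)\\
&=r\psi_{rr}+2\psi_r-\frac{\kappa}{2r}\sin(2\psi)=v_t .
\end{align*}
The last line uses \eqref{eq:p} and \eqref{eq:wm}. For \eqref{eq:zeta}, the claim is the factorization $(\p_r-\ell/r)(\p_r+\ell/r)=\p_r^2-\kappa/r^2$.
\end{proof}

\section{The Morawetz estimate}\label{sec:mor}

The following estimate is the core of the paper. It assumes no smallness of $K$ and no bounds on the derivatives of $m$ and $\ti m$.

\begin{prop}\label{prop:mor}
Let $K\ge1$, and let $u,m,\ti m$ be smooth functions on $\R\times[1,\infty)$, with $u=0$ for $r=1$ and for $r\ge r_0+|t|$. Suppose that \eqref{eq:m} holds and that $v=u_t$ and $w=u_r-\ti mu$ satisfy \eqref{eq:dirac}. Then
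\begin{equation}\label{eq:mor}
\int_\R\int_1^\infty\Big(\frac{u_t^2+u_r^2}{r^2}+\frac{u^2}{r^4}\Big)\,dr\,dt\le C(\ell,K)\sup_{t\in\R}\|\vec u(t)\|_\HH^2 .
\end{equation}
\end{prop}

The proof takes three steps. Throughout, we write
\[
R:=8\ell Ke^{6K},\qquad \rho:=r+R,\qquad b:=\frac\ell\rho,\qquad \sigma:=\frac\ell r-b=\frac{\ell R}{r\rho}.
\]

\subsection{Step I: removing the long range coefficient}

Put $z:=w-bu$, $\mu:=m+b$ and $\ti\mu:=\ti m+b$. By \eqref{eq:m},
\begin{equation}\label{eq:mu}
|\mu+\sigma|\le\frac K{r^2},\qquad |\ti\mu+\sigma|\le\frac K{r^2},
\end{equation}
so the new coefficients are integrable in $r$. We have $u_r=z+\ti\mu u$. Substituting $w=z+bu$ in \eqref{eq:dirac} therefore gives
\begin{equation}\label{eq:z}
v_t=z_r+\mu z-Vu,\qquad z_t=v_r-\mu v,
\end{equation}
where $V:=-b'-b^2-b(m+\ti m)$. Replacing $m$ and $\ti m$ by $-\ell/r$ turns $V$ into
\[
V_0:=\frac{2\ell^2}{r\rho}-\frac{\ell(\ell-1)}{\rho^2},\qquad\text{with}\qquad
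-V_0'=\frac{2\ell^2}{r^2\rho}+\frac{2\ell^2}{r\rho^2}-\frac{2\ell(\ell-1)}{\rho^3}.
\]
Using $\rho>r$ and \eqref{eq:m}, we see that
\begin{equation}\label{eq:V}
0\le V_0\le\frac{2\ell^2}{r\rho},\qquad V_0'\le0,\qquad |V-V_0|\le\frac{2\ell K}{r^2\rho}.
\end{equation}

\subsection{Step II: the multiplier}

Define
\[
a(r):=\Big(\frac r\rho\Big)^{2\ell}e^{-4K/r},\qquad M(t):=\int avz .
\]
The weight satisfies $0<a(1)\le a\le1$ and $a'/2=a(\sigma+2K/r^2)$. By \eqref{eq:z},
\[
\p_t(vz)=\tfrac12\p_r(v^2+z^2)+\mu(z^2-v^2)-Vuz .
\]
We multiply by $-a$ and integrate by parts, using $v(t,1)=0$, to find
\[
-M'(t)=\frac12a(1)z(t,1)^2+\int\Big(\frac{a'}2+a\mu\Big)v^2+\int\Big(\frac{a'}2-a\mu\Big)z^2+\int aVuz .
\]
By \eqref{eq:mu}, we have $a'/2+a\mu\ge aK/r^2$ and $a'/2-a\mu\ge aK/r^2+2a\sigma$. Since $K\ge1$, it follows that
\begin{equation}\label{eq:M}
-M'(t)\ge\int a\,\frac{v^2+z^2}{r^2}+2\int a\sigma z^2+\int aVuz .
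\end{equation}

\subsection{Step III: the potential term}

\begin{lemma}\label{lem:coer}
For every $t\in\R$,
\[
2\int a\sigma z^2+\int aVuz\ge\int\frac{au^2}{r^3\rho}.
\]
\end{lemma}

\begin{proof}
Fix $t$ and set
\[
h(r):=\exp\Big(-\int_r^\infty\ti\mu(t,s)\,ds\Big),\qquad y:=\frac uh .
\]
Then $u=hy$ and $z=hy_r$, and $y$ vanishes at $r=1$ and for large $r$. Since $\int_r^\infty\sigma\,ds=\ell\log(\rho/r)$, the bound \eqref{eq:mu} shows that $h$ lies between $(\rho/r)^\ell e^{-K/r}$ and $(\rho/r)^\ell e^{K/r}$. Therefore
\begin{equation}\label{eq:ah}
e^{-6K/r}\le ah^2\le1 .
\end{equation}

Let $D:=\int y_r^2/(r\rho)$. By \eqref{eq:ah} and the choice of $R$,
\begin{equation}\label{eq:good}
2\int a\sigma z^2=2\ell R\int ah^2\,\frac{y_r^2}{r\rho}\ge2\ell Re^{-6K}D=16\ell^2KD .
\end{equation}

Next we need a Hardy inequality whose constant does not depend on $R$. Since $-(r^{-2}\rho^{-1})'\ge2r^{-3}\rho^{-1}$, integration by parts and the Cauchy--Schwarz inequality give
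\[
\int\frac{y^2}{r^3\rho}\le\int\frac{|yy_r|}{r^2\rho}\le\Big(\int\frac{y^2}{r^3\rho}\Big)^{1/2}D^{1/2}.
\]
Consequently
\begin{equation}\label{eq:hardy}
\int\frac{y^2}{r^3\rho}\le\int\frac{|yy_r|}{r^2\rho}\le D .
\end{equation}

Finally, \eqref{eq:ah} gives $0\le1-ah^2\le6K/r$, so by \eqref{eq:V}
\[
|ah^2V-V_0|\le|V-V_0|+(1-ah^2)V_0\le\frac{14\ell^2K}{r^2\rho}.
\]
Using $V_0'\le0$ and \eqref{eq:hardy}, we conclude that
\[
\int aVuz=\int ah^2V\,yy_r\ge-\frac12\int V_0'\,y^2-14\ell^2K\int\frac{|yy_r|}{r^2\rho}\ge-14\ell^2KD .
\]
Adding \eqref{eq:good}, we see that the left side of the lemma is at least $D$. By \eqref{eq:hardy} and \eqref{eq:ah}, we have $D\ge\int y^2/(r^3\rho)\ge\int au^2/(r^3\rho)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mor}]
Recall that $a\ge a(1)$ and $\rho\le(1+R)r$. Also $u_r=z+\ti\mu u$, where $|\ti\mu|\le(\ell+K)/r$. Hence \eqref{eq:M} and Lemma~\ref{lem:coer} give
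\[
-M'(t)\ge c(\ell,K)\int\Big(\frac{u_t^2+u_r^2}{r^2}+\frac{u^2}{r^4}\Big)
\]
with $c(\ell,K)>0$. By Hardy's inequality,
\[
|M(t)|\le\|v\|_2\|z\|_2\le(1+2\ell+2K)\|\vec u(t)\|_\HH^2 .
\]
Integrating in time proves \eqref{eq:mor}.
\end{proof}

\section{Scattering}\label{sec:scat}

\subsection{Proof of Theorem~\ref{thm:iled}}

For a regular solution of \eqref{eq:u}, Lemma~\ref{lem:dirac}, Proposition~\ref{prop:mor} and \eqref{eq:apriori} give
\begin{equation}\label{eq:iled}
\int_\R\int_1^\infty\Big(\frac{u_t^2+u_r^2}{r^2}+\frac{u^2}{r^4}\Big)\,dr\,dt\le C(\ell,E).
\end{equation}
By Lemma~\ref{lem:cauchy}, a general solution is a limit in $C([-T,T];\HH)$ of regular solutions, and their energies are eventually below $E$. By Hardy's inequality, the integral over $|t|\le T$ passes to the limit. Letting $T\to\infty$, we obtain \eqref{eq:iled} for every solution. Since $\fy=u/r$ and $\fy_r=u_r/r-u/r^2$, this proves the theorem. \qed

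\begin{remark}\label{rem:unique}
For a stationary solution in $\En$, the integral in \eqref{eq:iled} is finite only if $u=0$. Thus $Q$ is the only harmonic map in its class.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}

Existence, uniqueness and smoothness were proved in Lemma~\ref{lem:cauchy}, so it remains to prove \eqref{eq:scat}. Write \eqref{eq:u} as
\[
u_{tt}-u_{rr}+\frac\kappa{r^2}u=F,\qquad
F:=\frac{\kappa u}{r^2}\int_0^1\big(1-\cos(2\psi_\theta)\big)\,d\theta .
\]
Since $1-\cos(2\psi_\theta)\le2|\psi_\theta-n\pi|^2$, the bound \eqref{eq:apriori} gives
\begin{equation}\label{eq:F}
|F|\le4\kappa E\,\frac{|u|}{r^3}.
\end{equation}

Let $S(t)$ be the solution group of \eqref{eq:zeta}. It preserves $\langle\cdot,\cdot\rangle_L$. Take $\vec f\in C_c^\infty(1,\infty)^2$ and put $\vec\zeta(t):=S(t)\vec f$. By the last statement of Lemma~\ref{lem:dirac}, Proposition~\ref{prop:mor} applies to $\zeta$, and it yields
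\begin{equation}\label{eq:kato}
\|\zeta_t/r\|_{L^2(\R\times(1,\infty))}\le C(\ell)\|\vec f\|_L .
\end{equation}
If $u$ is regular, then integration by parts gives
\[
\frac d{dt}\big\langle S(-t)\vec u(t),\vec f\,\big\rangle_L=\frac d{dt}\big\langle\vec u(t),\vec\zeta(t)\big\rangle_L=\int F\zeta_t .
\]
We integrate this over $[t_1,t_2]$, write $F\zeta_t=(rF)(\zeta_t/r)$, and apply the Cauchy--Schwarz inequality together with \eqref{eq:F} and \eqref{eq:kato}. Taking the supremum over $\vec f$ with $\|\vec f\|_L\le1$, we obtain
\begin{equation}\label{eq:cook}
\big\|S(-t_2)\vec u(t_2)-S(-t_1)\vec u(t_1)\big\|_L\le C(\ell)E\,\Big(\int_{t_1}^{t_2}\!\!\int_1^\infty\frac{u^2}{r^4}\,dr\,dt\Big)^{1/2}.
\end{equation}
Both sides are continuous with respect to $\vec u\in C([t_1,t_2];\HH)$, so \eqref{eq:cook} holds for every solution.

By \eqref{eq:iled}, the right side of \eqref{eq:cook} tends to zero as $t_1,t_2\to\infty$, and also as $t_1,t_2\to-\infty$. Hence $S(-t)\vec u(t)$ has limits $\vec f_\pm\in\HH$ as $t\to\pm\infty$. Equivalently,
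\[
\|\vec u(t)-S(t)\vec f_\pm\|_L\to0\qquad\text{as }t\to\pm\infty .
\]
The functions $\vec\fy_L^{\,\pm}(t):=r^{-1}S(t)\vec f_\pm$ solve \eqref{eq:lin}, and division by $r$ is an isometry from $\HH$ onto $\Ho$. This proves \eqref{eq:scat}. \qed

\end{document}
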